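\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}

\title[Superconvexity of the hyperbolic heat kernel]{A calculus proof of the superconvexity of the heat kernel on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Zhang proved J.~Bernstein's conjecture that the logarithm of the heat kernel of $\HH^n$ has positive second derivative with respect to the hyperbolic cosine of the distance. We give a one-page proof that treats all dimensions at once and uses no formula or estimate for the kernel. By Millson's identity, the derivatives of the kernel alternate in sign. This alone forces log-convexity, and the heat equation then excludes equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_n(t,\rho)$ be the heat kernel of hyperbolic space $\HH^n$ at time $t$ and distance $\rho$.

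\begin{theorem}[Zhang \cite{Z}]
For all $n\ge1$, $t>0$ and $\rho>0$,
\[
\Big(\frac1{\sinh\rho}\frac{\partial}{\partial\rho}\Big)^2\log K_n(t,\rho)>0.
\]
Equivalently, $\partial_\rho^2\log K_n-\coth(\rho)\,\partial_\rho\log K_n>0$.
\end{theorem}

\subsection*{Previous work}
J.~Bernstein \cite{B} proved this for $n\le3$ and conjectured it in general. He showed that it yields an analogue of Huisken's monotonicity formula for mean curvature flow in hyperbolic space. The only earlier proof for all $n$ that I know of is Zhang's, which is also the one cited in the later work \cite[\S3.2]{BB}. It has four ingredients:
\begin{enumerate}
\item[(a)] a reduction to odd $n$, using an integral relation between $K_n$ and $K_{n+1}$ \cite[Proposition 2.1]{B};
\item[(b)] the Davies--Mandouvalos expression \cite{DM} for $K_{2m+1}$ as a Gaussian factor times a polynomial, with nonnegative coefficients, in $t$ and the functions $\big(-\frac1{\sinh\rho}\partial_\rho\big)^l\frac{\rho}{\sinh\rho}$;
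\item[(c)] the log-convexity in $\cosh\rho$ of each of these functions, which Yu and Zhao \cite[Proposition 3.1]{YZ1} derive from a three-term recurrence, values at $\rho=0$, and a chain of differential inequalities;
\item[(d)] a sum-of-squares computation that passes from these functions to the polynomial.
\end{enumerate}
One can shorten (d) by recalling that sums and products of log-convex functions are log-convex, but this leaves (a)--(c) in place.

\subsection*{What is new}
The contribution of this note is a proof of the full theorem that uses none of (a)--(d). Apart from the fact that $K_n$ is a smooth positive solution of the heat equation, it needs only calculus and Millson's classical identity, stated as \eqref{millson} below. The earlier proof also relies on this identity, in both (a) and (b). It can simply be quoted, but we include a short derivation in the appendix, so that no result specific to hyperbolic heat kernels is taken on trust.

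\section{The proof}

Put $\sigma=\cosh\rho$ and $k_n(t,\sigma)=K_n(t,\rho)$. Primes denote $\partial/\partial\sigma$. The function $k_n$ is smooth and positive on $(0,\infty)\times(1,\infty)$, and we must show that $(\log k_n)''>0$ there. The radial Laplacian is $\partial_\rho^2+(n-1)\coth(\rho)\,\partial_\rho$, so the heat equation reads
\begin{equation}\label{heat}
\partial_tk_n=(\sigma^2-1)k_n''+n\sigma k_n'.
\end{equation}
Millson's identity (see \cite{DM,YZ2} or the appendix) states that for every $n\ge1$,
\begin{equation}\label{millson}
-k_n'=2\pi e^{nt}\,k_{n+2}.
\end{equation}

\begin{lemma}
Let $f$ be smooth on $(1,\infty)$, and suppose that $f_j:=(-1)^jf^{(j)}>0$ for all $j\ge0$. Then $(\log f)''\ge0$.
\end{lemma}

\begin{proof}
The positive functions $r_j=f_j/f_{j+1}$ satisfy
\[
r_j'=\frac{r_j}{r_{j+1}}-1>-1 .
\]
Hence there is a least $a\ge0$ such that $r_j'\ge-a$ on $(1,\infty)$ for all $j$. Since $(\log f)''=r_0'/r_0^2$, it suffices to show that $a=0$.

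Suppose $a>0$. Fix $j$ and put $w=(1+a)r_j-r_{j+1}$. Then
\begin{equation}\label{w}
w'\le(1+a)r_j'+a=\frac{w}{r_{j+1}}.
\end{equation}
Thus $w$ is decreasing wherever it is negative. So if $w(\sigma_0)<0$, then $w<0$ on all of $[\sigma_0,\infty)$. The equality in \eqref{w} then gives $r_j'<-a/(1+a)$ on this half-line, which is impossible because $r_j$ stays positive.

Therefore $w\ge0$, and the same equality gives $r_j'\ge-a/(1+a)$ everywhere. This holds for every $j$, contradicting the minimality of $a$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Iterating \eqref{millson} shows that $(-1)^jk_n^{(j)}$ is a positive multiple of $k_{n+2j}$, and so is positive. Applying the Lemma for each fixed $t$, we obtain
\[
p:=(\log k_n)'<0,\qquad q:=(\log k_n)''\ge0\qquad\text{on }(0,\infty)\times(1,\infty).
\]
By \eqref{heat}, $\partial_t\log k_n=(\sigma^2-1)(q+p^2)+n\sigma p$. Differentiating twice in $\sigma$ gives
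\[
\partial_tq=(\sigma^2-1)(q''+2pq'+2q^2)+(n+4)\sigma q'+(8\sigma p+2n+2)\,q+2p^2 .
\]
A zero of $q$ would be an interior minimum of $q$ in both variables. At such a point $\partial_tq=q'=q=0$ and $q''\ge0$, so the last equation would give
\[
0=(\sigma^2-1)q''+2p^2>0 .
\]
Hence $q>0$ everywhere.
\end{proof}

\subsection*{Sources of the ideas}
The statement of the Lemma is classical: completely monotone functions are log-convex. It is usually deduced from the Hausdorff--Bernstein--Widder representation theorem \cite[Chapter IV]{Wi} and the Cauchy--Schwarz inequality. The direct argument above avoids that theorem. Ratios of consecutive derivatives also appear in \cite{YZ1}, for the particular function $\rho/\sinh\rho$.

Reading off signs of derivatives from \eqref{millson} is not new either. It is done in \cite{DM} for $\rho/\sinh\rho$, and in \cite[\S4]{BB} for the first derivative of $K_n$. The complete monotonicity of $k_n$ is also implicit in the probabilistic derivation of Gruet's formula for the kernel; see \cite[\S3]{MY}. The last step is the usual interior-minimum argument for parabolic equations.

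\appendix
\section{Millson's identity}

This appendix only reproves the known identity \eqref{millson}; another direct proof is in \cite{YZ2}. Let $P^n_t$ be the heat semigroup of $\HH^n$. We use the following standard facts, which hold on any complete manifold with Ricci curvature bounded below (see \cite{D} for uniqueness). If $\varphi$ is smooth with compact support, then $P^n_t\varphi$ is the unique bounded solution of the heat equation with initial value $\varphi$. It is smooth up to $t=0$, and it satisfies $|P^n_t\varphi|\le\sup|\varphi|$ and $\Delta P^n_t\varphi=P^n_t\Delta\varphi$.

By Whitney's theorem that a smooth even function of $\rho$ is a smooth function of $\rho^2$, also in the presence of parameters \cite{Wh}, we may identify smooth radial functions with smooth functions of $\sigma\in[1,\infty)$. On such functions the Laplacian is
\[
L_nu=(\sigma^2-1)u''+n\sigma u'=(\sigma^2-1)^{1-n/2}\big((\sigma^2-1)^{n/2}u'\big)'.
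\]
The volume element is $\omega_n(\sigma^2-1)^{n/2-1}d\sigma$, where $\omega_n=2\pi^{n/2}/\Gamma(n/2)$.

Let $\psi\in C_c^\infty((1,\infty))$, and put $\varphi(\sigma)=-\int_\sigma^\infty\psi$ and $u=P^n_t\varphi$. Then $|L_nu|\le M:=\sup|L_n\varphi|$, so
\[
(\sigma^2-1)^{n/2}|u'|\le M\int_1^\sigma(s^2-1)^{n/2-1}\,s\,ds=\frac Mn(\sigma^2-1)^{n/2}.
\]
Thus $u'$ is bounded. Since $(L_nu)'=(L_{n+2}+n)u'$, the function $e^{-nt}u'$ is a bounded solution of the heat equation on $\HH^{n+2}$ with initial value $\psi$. By uniqueness, $u'=e^{nt}P_t^{n+2}\psi$.

At $\sigma=1$ we have $L_nu=nu'$. Hence $(P^n_tL_n\varphi)(1)=ne^{nt}(P_t^{n+2}\psi)(1)$, that is,
\[
\omega_n\int_1^\infty k_n\,\big((\sigma^2-1)^{n/2}\psi\big)'\,d\sigma
=n\,\omega_{n+2}\,e^{nt}\int_1^\infty k_{n+2}\,(\sigma^2-1)^{n/2}\psi\,d\sigma .
\]
Integrate by parts on the left. Since $n\,\omega_{n+2}=2\pi\omega_n$ and $\psi$ is arbitrary, \eqref{millson} follows. \qed

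\begin{thebibliography}{99}

\bibitem{B} J. Bernstein, \emph{Colding Minicozzi entropy in hyperbolic space}, arXiv:2007.10218.

\bibitem{BB} J. Bernstein and A. Bhattacharya, \emph{Colding-Minicozzi entropies in Cartan-Hadamard manifolds}, arXiv:2211.14257.

\bibitem{DM} E. B. Davies and N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. (3) 57 (1988), 182--208.

\bibitem{D} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on open manifolds}, Indiana Univ. Math. J. 32 (1983), 703--716.

\bibitem{MY} H. Matsumoto and M. Yor, \emph{Exponential functionals of Brownian motion, II: Some related diffusion processes}, Probab. Surv. 2 (2005), 348--384.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{Wi} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

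\bibitem{YZ1} C. Yu and F. Zhao, \emph{Li-Yau multiplier set and optimal Li-Yau gradient estimate on hyperbolic spaces}, arXiv:1807.05709.

\bibitem{YZ2} C. Yu and F. Zhao, \emph{Heat kernel recurrence on space forms and applications}, arXiv:1807.05708.

\bibitem{Z} Y. Zhang, \emph{Superconvexity of the heat kernel on hyperbolic space with applications to mean curvature flow}, Proc. Amer. Math. Soc. 149 (2021), doi:10.1090/proc/15379. The description in Section 1 follows arXiv:2008.11240.

\end{thebibliography}
\end{document}
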